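\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Analytic Steady Euler Flows]{Analytic Steady Euler Flows on Planar Domains, Flat Tori and Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elgindi, Huang, Said and Xie proved that an analytic steady Euler flow in a bounded simply connected domain is radial or satisfies an equation $\Delta\psi=F(\psi)$. They asked whether this dichotomy holds on the torus, with shear flows in place of radial ones. We show that it holds on $\R^2/\Lambda$ if and only if $\Lambda$ contains no two orthogonal nonzero vectors. In particular, it fails on the standard torus. It also fails in every periodic channel. In the plane, we show that $F$ is analytic across the endpoints of the range of any non-radial $\psi$, and that a domain with $N$ boundary components requires at most $N$ functions $F$.
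\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

Most of what is known about the stability and bifurcation of planar steady flows uses either a continuous symmetry or a functional relation between the vorticity and the stream function. It is therefore useful to know on which domains every steady flow has one of these two structures. We settle this question, in the analytic class, for all flat tori and periodic channels.

\subsection{The Euler Equations}
A planar incompressible velocity field $\nabla^\perp\psi$ has vorticity $\Delta\psi$. It is a steady Euler flow when
\begin{equation}\label{SE}
\{\psi,\Delta\psi\}:=\nabla^\perp\psi\cdot\nabla\Delta\psi=0 .
\end{equation}
If there is a boundary, $\psi$ must be constant on each of its components. On a torus $\R^2/\Lambda$, we regard $\psi$ as a function on $\R^2$ with $\Lambda$-periodic gradient, so the mean velocity need not vanish. We call $\psi$ a \emph{shear flow} if it is constant in some direction, and \emph{radial} if its angular derivative about some point vanishes identically. Both kinds of function solve \eqref{SE}, as do the solutions of
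\begin{equation}\label{SL}
\Delta\psi=F(\psi).
\end{equation}

\subsection{Steady States}
Our starting point is the theorem of Elgindi, Huang, Said and Xie \cite{EHSX}. On a bounded simply connected domain, a non-radial steady state that is analytic up to the boundary solves \eqref{SL}. Here $F$ is continuous on the range of $\psi$ and analytic in its interior, with Puiseux expansions at the endpoints. The same paper gives a counterexample in a thin neighborhood of a Jordan curve. It closes by asking what happens on $\mathbb T^2$ and on $\mathbb T\times[0,1]$ \cite[Section 5.2]{EHSX}. To our knowledge, these two questions have remained open.

Huang, Xie and Zhang \cite{HXZ} have since derived \eqref{SL} for analytic flows in an infinite channel that tend to a shear flow without stagnation points. Under hypotheses on the stagnation set or the streamlines, symmetry was proved by Hamel and Nadirashvili \cite{HN}, Ruiz \cite{Ru}, and Drivas and Nualart \cite{DN}, among others. Without analyticity the dichotomy fails. Enciso, Fern\'andez and Ruiz \cite{EFR} found compactly supported counterexamples of any finite smoothness. Elgindi and Huang \cite{EH} found smooth Morse counterexamples, some of them on $\mathbb T^2$. These constructions prescribe the vorticity independently on different families of streamlines, which analyticity forbids. The non-shear states near shear flows constructed in \cite{LZ,CEW} all satisfy \eqref{SL}.

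\subsection{Main Results}
We first sharpen and extend the theorem of \cite{EHSX} in the plane.

\begin{theorem}\label{thm:plane}
Let $\Omega\subset\R^2$ be a bounded domain whose boundary has $N<\infty$ components. Let $\psi$ be a solution of \eqref{SE} that is analytic near $\bar\Omega$ and constant on each component of $\partial\Omega$.
\begin{enumerate}
\item[(a)] If $\psi$ is not radial, there are finitely many (possibly no) disjoint analytic Jordan curves of critical points whose complement in $\bar\Omega$ has at most $N$ components. On each component $G$ we have $\Delta\psi=F_G(\psi)$, with $F_G$ analytic on an open interval containing $\psi(G)$.
\item[(b)] If $\Omega$ is simply connected, then either $\Omega$ is a disc and $\psi$ is radial, or \eqref{SL} holds with $F$ analytic on a neighborhood of the \emph{closed} interval $\psi(\bar\Omega)$.
\end{enumerate}
\end{theorem}

Thus the fractional powers allowed in \cite{EHSX} occur only for radial flows. The example in \cite[Section 4.3]{EHSX} shows that two pieces may be needed when $N=2$.

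Our principal result determines the tori on which the dichotomy holds.

\begin{theorem}\label{thm:torus}
Let $\Lambda\subset\R^2$ be a lattice.
\begin{enumerate}
\item[(a)] If $\Lambda$ contains no two orthogonal nonzero vectors, then every analytic steady flow on $\R^2/\Lambda$ is a shear flow or solves \eqref{SL} with $F$ analytic near the range of $\psi$.
\item[(b)] If $\Lambda$ contains two orthogonal nonzero vectors, then \eqref{SE} has an analytic $\Lambda$-periodic solution that is not a shear flow and does not solve \eqref{SL} for any function $F$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:channel}
For every $L>0$, there is a solution of \eqref{SE} in $(\R/L\Z)\times[0,1]$, analytic up to the boundary and vanishing there, that is not a shear flow and does not solve \eqref{SL} for any function $F$.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm:torus}(a) shows that, on any flat torus, an analytic exception to the dichotomy has a mirror symmetry. This is the source of the condition on $\Lambda$.
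\end{remark}

\subsection{Main Ideas}

\subsubsection{Walls}
Locally $\psi=\mathrm{const}\pm t^m$ and $\Delta\psi=Q(t)$, with $t$ and $Q$ analytic. If $m\ge2$ and $\psi$ is not radial, the leading Taylor term of $t$ must be linear. G\'alvez and Mira \cite{GM} use factorization and leading terms in a similar way for Hessian equations. It follows that $F$ can branch only along smooth curves of critical points, which we call \emph{walls}, as in \cite{EHSX}. Following \cite{EHSX,Ru,DN}, we apply Serrin's moving planes \cite{Se} and the sliding method \cite{BN} to regions bounded by walls. Working with $t$ removes the need for Hopf lemmas with singular coefficients.

\subsubsection{Two rows of eddies}
The counterexamples have the form
\[
\psi=t^2,\qquad \Delta\psi=Q(t),\qquad Q\text{ not even}.
\]
A model is $t\approx\cos y+\eps\cos kx$. It has rows of eddies along $y=0$ and $y=\pi$, separated by a wavy wall $\{t=0\}$. A variation of $\psi$ has to vanish on the wall, so the linearized problem is overdetermined by a function of $x$. We meet this extra condition by varying $Q$.

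A variation of $Q$ concentrated near $t=1$ acts as a vortex sheet on $y=0$. Its strength is an Abel transform of the variation, as for BGK waves \cite{BGK}. When the variation is analytic, the strength is an analytic function of $X=\cos kx$ that continues along $X<-1$. So one row cannot produce an arbitrary analytic function. The other row, however, produces functions that continue along $X>1$. By Cauchy's formula, every function analytic near $[-1,1]$ is a sum of one function of each kind.

\subsubsection{Keeping the domain of holomorphy}
We turn this observation into a Newton scheme of Kolmogorov--Moser type \cite{Mo}. The scheme requires solving the linearized problem with arbitrarily small loss in the complex domain. As in Lewy's proof of analyticity \cite{Le}, we view the Laplacian as a wave operator in imaginary $x$. The right domain consists of the points that have a backward characteristic triangle on which $Q(t)$ is defined.

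\subsection{Organization of the Paper}
Section \ref{sec:walls} describes the walls. Section \ref{sec:planes} proves Theorems \ref{thm:plane} and \ref{thm:torus}(a). The counterexamples do not depend on these sections. We set them up in Section \ref{sec:setup}, solve the linearized problem in Section \ref{sec:linear}, and finish the construction in Section \ref{sec:newton}.

\section{Structure of the Set of Branch Points}\label{sec:walls}

Let $\psi$ be a non-radial, hence nonconstant, analytic solution of \eqref{SE} on a connected open set $\mathcal O\subset\R^2$. Call $p$ a \emph{branch point} if there is no analytic germ $F_p$ at $\psi(p)$ with $\Delta\psi=F_p(\psi)$ near $p$. The set $\Gamma$ of branch points is closed in $\mathcal O$ and consists of critical points of $\psi$.

We use the factorization theorem of Mattei and Moussu \cite{MM} (see also \cite{Su}): \emph{if a holomorphic germ $t:(\C^2,0)\to(\C,0)$ is not a proper power, then every holomorphic germ $g$ with $dg\wedge dt=0$ is a convergent power series in $t$.}

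\begin{lemma}\label{lem:local}
Near any $p\in\Gamma$ we have $\psi=\psi(p)\pm t^m$ and $\Gamma=\{t=0\}$, where $m\ge2$, $t$ is real-analytic, and $\nabla t(p)\neq0$. Moreover,
\begin{equation}\label{eq:t}
t\Delta t+(m-1)|\nabla t|^2=R(t)
\end{equation}
with $R$ analytic and $R(0)>0$.
\end{lemma}

\begin{proof}
Take $p=0$ and write $\psi-\psi(0)=\pm t^m$, with $t$ holomorphic and $m$ maximal. The conjugate germ of $t$ is a constant multiple of $t$, so we may take $t$ real. The factorization theorem gives $\Delta\psi=Q(t)$. Since $0\in\Gamma$, we have $m\ge2$. Dividing by $\pm mt^{m-2}$ gives \eqref{eq:t} with $R$ analytic.

Let $P$ be the leading homogeneous part of $t$, of degree $d$. Suppose that $d\ge3$. The terms of degree $d$ in \eqref{eq:t} give $R'(0)=0$, and those of degree $2d-2$ give $\Delta(P^m)=0$. This is impossible, since a nonzero real homogeneous harmonic polynomial has no repeated factor.

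Suppose that $d=2$. After rotating and multiplying $t$ by a constant, $P=x^2+\lambda y^2$. The quadratic terms in \eqref{eq:t} leave two possibilities.

The first is $\lambda=1$ and $R'(0)=4m$. The angular derivative of $t$ is nonzero and solves the linearization of \eqref{eq:t}. Its leading part $H$, of degree $l\ge3$, therefore satisfies
\[
(x^2+y^2)\Delta H+4(m-1)(l-1)H=0 .
\]
On homogeneous polynomials of degree $l$, the eigenvalues of $(x^2+y^2)\Delta$ have the form $l^2-j^2$ with $|j|\le l$. They are nonnegative, so $H=0$, a contradiction.

The second is $\lambda=0$ and $R'(0)=4m-2$. Let $b(y)=O(y^3)$ be the restriction of $t$ to the curve $\{\partial_xt=0\}$. It is not identically zero, since otherwise $t$ would be a square. On this curve \eqref{eq:t} reads
\[
(2+o(1))b+(m-1)b'^2=(4m-2+o(1))b.
\]
As $b'^2=o(b)$, we get $m=1$, again a contradiction.

Hence $d=1$ and $R(0)>0$. Nearby points with $t\ne0$ are not critical for $\psi$. A nearby point with $t=0$ lies outside $\Gamma$ exactly when $Q(s)$ is a power series in $s^m$, and this condition does not depend on the point.
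\end{proof}

Thus $\Gamma$ is an embedded analytic curve. Its components are the walls.

\begin{lemma}\label{lem:glue}
If $G\subset\mathcal O\setminus\Gamma$ is connected, then $\Delta\psi=F(\psi)$ on $G$, with $F$ analytic on an open interval containing $\psi(G)$. If $G$ is also open and $p\in\partial G\cap\Gamma$, then $\psi(p)\notin\psi(G)$.
\end{lemma}

\begin{proof}
The germ $F_p$ is unique because $\psi$ is nonconstant. Its maximal analytic continuation along the real line is therefore locally independent of $p$, and so is the same for all $p\in G$. If $p\in\partial G$ and $\psi(p)\in\psi(G)$, then $\Delta\psi-F(\psi)$ is analytic near $p$ and vanishes on an open subset. Hence $p\notin\Gamma$.
\end{proof}

\section{Moving Plane Arguments and the Rigidity Results}\label{sec:planes}

The next lemma takes the place of the Hopf and Serrin lemmas at a wall.

\begin{lemma}\label{lem:contact}
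Let $t_1,t_2$ be analytic solutions of \eqref{eq:t} near $0$, vanishing at $0$, with the same $m\ge2$ and $R$, where $R(0)>0$. Then $t_1\equiv t_2$ under either of the following conditions:
\begin{enumerate}
\item[(i)] $t_1\ge t_2$ on $\{t_2>0\}$;
\item[(ii)] $t_1(x,y)=t_2(x,-y)$, $\partial_yt_2(0)=0$, and $t_1\ge t_2$ on $\{t_2>0,\ y>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:t}, the two gradients at $0$ have the same length. Either condition then makes them equal, and we may assume that they point along the positive $x$-axis. If $t_1\not\equiv t_2$, let $H$ be the leading part of $t_1-t_2$, of degree $l\ge2$. Subtracting the equations gives $x\Delta H+2(m-1)\partial_xH=0$, that is,
\[
\operatorname{div}(x^{2m-2}\nabla H)=0.
\]
In case (i), $H\ge0$ for $x>0$. The divergence theorem on the unit half disc shows that $l\,x^{2m-2}H$ has integral zero over the half circle. In case (ii), $H\ge0$ on the first quadrant and $H(x,0)=0$. Green's identity with the solution $y$ shows that $(l-1)x^{2m-2}yH$ has integral zero over the quarter circle. In both cases $H=0$, a contradiction.
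\end{proof}

\begin{proposition}\label{prop:planes}
Let $\psi$ be as in Section \ref{sec:walls}. Let $G\subset\mathcal O\setminus\Gamma$ be a domain with $\partial G\subset\Gamma$.
\begin{enumerate}
\item[(a)] $G$ is unbounded.
\item[(b)] Suppose that $\mathcal O=\R^2$, that $G$ is the strip between two walls, and that $\psi$ and both walls are invariant under a nonzero horizontal translation. Then $\psi$ is symmetric about a horizontal line, or is invariant under uncountably many translations.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $G$ is bounded, or is as in (b). By Lemma \ref{lem:glue}, we may normalize so that $\psi(\bar G)=[0,1]$ and $\psi=0$ on the outer (respectively upper) boundary curve. Every boundary value is $0$ or $1$ and is not attained in $G$. Extend $\psi|_G$ to a continuous function $\Psi$ on $\R^2$ that is constant on each component of the complement.

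Near a boundary point with value $0$, we have $\Psi=\max(t,0)^m$, with $t$ as in Lemma \ref{lem:local}. The identity $F(s^m)=ms^{m-2}R(s)$ shows that $m$ and $R$ are the same at all such points. The same holds for $1-\Psi$ at boundary points with value $1$.

\emph{Reflection.} Assume first that $\Psi=0$ for large $|y|$. Let $p^\lambda$ be the reflection of $p$ in $\{y=\lambda\}$. Let $\lambda_*$ be the least number such that $\Psi(p)\le\Psi(p^\lambda)$ on $\{y\ge\lambda\}$ for all $\lambda\ge\lambda_*$. Write $p^*=p^{\lambda_*}$ and $\Psi^*(p)=\Psi(p^*)$. There are $\lambda_l\uparrow\lambda_*$ and points $p_l$ above $\{y=\lambda_l\}$ with $\Psi(p_l)>\Psi(p_l^{\lambda_l})$. Modulo the period in (b), we may assume that $p_l\to p$. Then $\Psi(p)=\Psi^*(p)$. We claim that $\Psi=\Psi^*$ near $p$.

If the common value is not a boundary value, then $p,p^*\in G$. When $p\ne p^*$, the claim follows from the strong maximum principle. When $p=p^*$, the two inequalities give $\partial_y\psi(p)=0$, and the claim follows from Hopf's lemma.

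Suppose that the common value is $0$. Since $\Psi(p_l)>0$, we have $p\in\partial G$. If $p\ne p^*$, then $\Psi^*(p_l)\ge\Psi(p_l)>0$ for large $l$. So $p^*\in\partial G$, and Lemma \ref{lem:contact}(i) applies. If $p=p^*$, the choice of $p_l$ gives $\partial_yt(p)\ge0$, while the inequality $\Psi\le\Psi^*$ excludes $\partial_yt(p)>0$. So Lemma \ref{lem:contact}(ii) applies. A boundary value $1$ is treated in the same way, using $1-\Psi$ and exchanging $p$ and $p^*$. This proves the claim.

The points of $G$ near which $\Psi=\Psi^*$ form a nonempty open set. This set is closed in $G$, by analyticity and because boundary values are not attained in $G$. Hence $G$ and $\psi|_G$ are symmetric. If $G$ is bounded, the same argument works in every direction, and each axis passes through the centroid of $G$. Then $\psi$ is radial, which proves (a). In (b), the symmetry extends to $\R^2$ by analyticity.

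\emph{Sliding.} It remains to treat (b) when $\Psi=1$ below $G$. Fix $x_0\in\R$ and now put $p^\lambda=p-(x_0,\lambda)$. The inequality $\Psi(p)\le\Psi(p^\lambda)$ holds on $\R^2$ for large $\lambda$ and fails for very negative $\lambda$. The argument for $p\ne p^*$ above gives a $\lambda_*$ such that $\psi$ is invariant under translation by $(x_0,\lambda_*)$. Since $x_0$ is arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Assume that $\psi$ is not radial. It takes finitely many values on $\partial\Omega$. By Lemma \ref{lem:local}, $\partial\Omega\subset\Gamma$ near each point of $\Gamma\cap\bar\Omega$. So each component of $\partial\Omega$ either lies in $\Gamma$ or misses it. Also, near such a point, at least one side of $\Gamma$ lies in $\Omega$. Thus $\Gamma\cap\bar\Omega$ is a compact one-dimensional manifold without boundary.

A component of $\bar\Omega\setminus\Gamma$ that missed $\partial\Omega$ would contradict Proposition \ref{prop:planes}(a). Each component therefore contains a component of $\partial\Omega$. Together with Lemma \ref{lem:glue}, this gives (a).

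If $\Omega$ is simply connected, then $N=1$. So $\bar\Omega\setminus\Gamma$ is connected and contains $\partial\Omega$. A Jordan curve in $\Omega$ would disconnect $\bar\Omega$. Hence $\Gamma\cap\bar\Omega=\emptyset$, and Lemma \ref{lem:glue} applies to $\bar\Omega$. Finally, let $\psi$ be radial and nonconstant. The distance to the center is constant on the connected set $\partial\Omega$, since otherwise a level set of $\psi$ would have positive area. So $\Omega$ is a disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}(a)]
Assume that $\psi$ is not a shear flow. It is not radial, since its center could be moved by any element of $\Lambda$. If $\Gamma=\emptyset$, Lemma \ref{lem:glue} finishes the proof.

Otherwise $\Gamma$ projects to finitely many disjoint simple closed curves on the torus. None is contractible, by Proposition \ref{prop:planes}(a) applied inside an innermost lift. Disjoint essential curves on a torus are parallel, so all walls have a common period in $\Lambda$, which we take to be horizontal. It is a period of $\psi$, since $\psi$ is constant on a wall. Thus Proposition \ref{prop:planes}(b) applies between two consecutive walls.

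Let $\Lambda'\supset\Lambda$ be the closed group of periods of $\nabla\psi$. If it contained a line, the derivative of $\psi$ in that direction would be constant. That constant would be zero, because $\nabla\psi=0$ on $\Gamma$, and $\psi$ would be a shear flow. So $\Lambda'$ is a lattice, and $\psi$ is symmetric about a horizontal line. Take $(x_0,y_0)\in\Lambda$ with $y_0\ne0$. Then $(x_0,-y_0)\in\Lambda'$, so $(0,2y_0)\in\Lambda'$. A nonzero multiple of this vector lies in $\Lambda$ and is orthogonal to the horizontal period. This contradicts the hypothesis.
\end{proof}

\section{Counterexamples: The Setting}\label{sec:setup}

We treat the torus, case (T), and the channel, case (C), together.

\subsection{The Approximate Solution}
For $0\le\beta<1$, let
\[
S(y)=\frac{(1-\beta)\cos y}{1-\beta\cos^2y},\qquad U=(S^2)',\qquad \lambda_0=-S''(0)>0 .
\]
The function $S$ is even, $S(0)=1$, $S(\pi-y)=-S(y)$, and $S'<0$ on $(0,\pi)$. Hence $(S^2)''=Q_*(S)$ for an even function $Q_*$ analytic near $[-1,1]$. The potential
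\[
V_*=\frac{Q_*'(S)}{2S}=\frac{U''}{U}
\]
is analytic, and is even about $0$ and about $\pi/2$. On each of $(-\pi/2,0)$ and $(0,\pi/2)$, the first Dirichlet eigenvalue of $-\partial_y^2+V_*$ is zero, with eigenfunction $U$.

Set $\alpha=\pi/2$ in (T) and $\alpha=1$ in (C). By domain monotonicity, the first Dirichlet eigenvalue on $(-\alpha,\pi/2)$ is negative. Call it $-k^2$, with $k>0$, and let $e$ be the eigenfunction with $e(0)=1$.

\begin{lemma}\label{lem:k}
As $\beta$ varies, $k$ takes all sufficiently large values.
\end{lemma}

\begin{proof}
The number $k$ depends continuously on $\beta$. Put $y=\sqrt{1-\beta}\,z$ and let $\beta\to1$. Then $S\to(1+z^2)^{-1}$ and $(1-\beta)V_*\to U_\infty''/U_\infty$ locally uniformly, where $U_\infty=z(1+z^2)^{-3}$. The limit operator has a bounded potential and a sign-changing zero mode in $L^2(\R)$. Its quadratic form is therefore negative on some compactly supported function. So $k^2\ge c/(1-\beta)$ for $\beta$ near $1$.
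\end{proof}

Fix $\beta$. Let $M=(\R/\frac{2\pi}k\Z)\times Y$, where $Y=\R/2\pi\Z$ in (T) and $Y=[-1,\pi+1]$ in (C). As a solution of its differential equation, $e$ extends to $Y$ and is odd about $\pi/2$. In (T) it is also even about $0$. So $A=e/S$ is analytic on $Y$, with $A(\pi-y)=A(y)$ and $A(0)=1$. Define
\[
t_0=S(y)+\eps A(y)\cos kx,\qquad Q_0(s)=Q_*(s)+\eps^2s^3,\qquad \mathcal E(t,Q)=\Delta(t^2)-Q(t).
\]
The function $e_1=e(y)\cos kx$ satisfies $(\Delta-V_*)e_1=0$. Hence
\begin{equation}\label{eq:initial}
\mathcal E(t_0,Q_0)=O(\eps^2),
\end{equation}
also for complex $x$ in a bounded strip and complex $y$ near $Y$.

\begin{theorem}\label{thm:construction}
For all small $\eps>0$, there are a real-analytic function $t=t_0+O(\eps^2)$ on $M$ and a function $Q$ analytic near $t(M)$ such that $\Delta(t^2)=Q(t)$. The function $t$ is even in $x$ and equals $t_0$ on $\partial M$. Moreover, $Q(s)-Q_0(s)=O(s^4)$ as $s\to0$.
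\end{theorem}

From now on, all functions of $(x,y)$ are even in $x$, and in (T) also even in $y$.

\subsection{Complex Coordinates}
Write
\[
x=i\xi,\quad \xi\in\C/\tfrac{2\pi i}{k}\Z,\qquad y=y_1+iy_2,\qquad u=\xi-y,\quad v=\xi+y.
\]
Then $\cos kx=\cosh k\xi$ and $\Delta=-4\partial_u\partial_v$. We call $\Re\xi$ the \emph{time}. For $\kappa\ge3$, put
\begin{gather*}
\ell_\pm(Z)=\kappa(\pm\Re Z+\kappa|\Im Z|-1),\qquad \ell=\max(\ell_+,\ell_-),\\
n(s)=\frac\kappa\eps\big(|\Re s|+\kappa|\Im s|-1-\eps\big),\qquad D_r=\{s\in\C:n(s)<r\}.
\end{gather*}
The rhombus $D_r$ will be the domain of $Q$. For bounded $Z$ and small $\eps$, we have $n(1\pm\eps Z)=\ell_\pm(Z)$. Also, $n$ is the maximum of the four affine functions
\[
n_\nu(s)=\frac\kappa\eps\big(\Re(\nu s)-1-\eps\big),\qquad \nu=\pm1\pm i\kappa .
\]

We fix three constants in turn.
\begin{itemize}
\item Take $\kappa$ so large that $Q_*$ is holomorphic near $\{|\Re s|+\kappa|\Im s|\le1\}$, and $\ell(\cosh k\xi)\ge5$ for $\Re\xi\ge\frac12$.
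\item Take $a>0$ so small that $\ell(\cosh k\xi)\le\frac14$ for $|\Re\xi|\le3a$, and $S''<0$ on $[-a,a]$.
\item For small $y_2$, Taylor's formula gives
\begin{equation}\label{eq:S}
|\Re S(y)|+\kappa|\Im S(y)|\le1-c\sin^2y_1+C_0y_2^2 .
\end{equation}
Take $\sigma>0$ with $16\kappa C_0\sigma^2\le\frac14$.
\end{itemize}
For $3\le r\le4$, define
\[
B_r=\{|\Re\xi|<r,\ |y_2|<r\sigma\sqrt\eps\},
\]
with the extra restriction $-r/5<y_1<\pi+r/5$ in (C).

In the rest of this section, $t$ is any $C^3$ function on $B_r$, not necessarily holomorphic, such that $t(\bar\xi,\bar y)=\overline{t(\xi,y)}$ and
\begin{equation}\label{eq:close}
|\nabla^l(t-t_0)|\le\eps^{7/4-l/2},\qquad 0\le l\le3 .
\end{equation}
Here $\nabla$ is the gradient in all real variables. Throughout, $\eps$ is small. \emph{All constants and error terms are uniform in $\eps$, $r$ and $t$.}

By the implicit function theorem, the zero set of $t$ in $\{|y_1-\pi/2|\le1\}$ is a graph $P(\xi)=(\xi,h(\xi))$. The function $h$ is even, and
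\[
|h-\tfrac\pi2|+|\nabla h|\le C\eps,\qquad |\nabla^lh|\le C\eps^{7/4-l/2}\quad(l=2,3).
\]
Consider the band and the coordinate
\[
\Xi=\{\tfrac\pi2+2a\le\Re\xi\le\tfrac\pi2+\tfrac12\},\qquad X_0(\xi)=\cosh k(\xi-\tfrac\pi2).
\]
The map $X_0$ is bi-Lipschitz from $\Xi$ onto an elliptic annulus. For $\xi\in\Xi$, we restrict $\pm t$ to the two characteristics through $P(\xi)$:
\[
\theta_+(\xi,\eta)=t(\xi-h+\eta,\eta),\qquad \theta_-(\xi,\eta)=-t(\xi+h-\pi+\eta,\pi-\eta).
\]
Up to a remainder that obeys the bounds \eqref{eq:close} with a constant factor,
\[
\theta_\pm=S(\eta)\pm\eps A(\eta)X_0(\xi+\eta).
\]
So the equation $\partial_{\Re\eta}\theta_\pm=0$ has a unique small solution $\eta=\eta_\pm(\xi)$, and
\[
|\eta_\pm|\le C\eps,\qquad|\nabla\eta_\pm|\le C\eps^{3/4},\qquad|\nabla^2\eta_\pm|\le C\eps^{1/4}.
\]
Define $X_\pm$ and $\lambda_\pm$ by
\[
\theta_\pm(\xi,\eta_\pm)=1\pm\eps X_\pm(\xi),\qquad \partial^2_{\Re\eta}\theta_\pm(\xi,\eta_\pm)=-\lambda_\pm(\xi).
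\]
The chain rule gives $|\nabla^l(X_\pm-X_0)|\le C\eps^{3/4-l/2}$ for $l\le2$. With interpolation, we obtain
\begin{equation}\label{eq:X}
\|X_\pm-X_0\|_{C^{1,1/4}(\Xi)}+\|\lambda_\pm-\lambda_0\|_{C^1(\Xi)}\le C\eps^{1/8}.
\end{equation}

Let $E_r$ be the union of $\{|\Re\xi|\le\frac\pi2+2a\}$, the set
\[
\{\xi\in\Xi:\ \ell_+(X_+(\xi))<r,\ \ell_-(X_-(\xi))<r\},
\]
and the image of this set under $\xi\mapsto-\xi$. By \eqref{eq:X}, $E_r$ is a Lipschitz annulus. Its right boundary curve $\gamma$ lies in $\{\Re\xi>\frac\pi2+3a\}$. In the coordinate $X_0$, the four sides of $\gamma$ are $C^1$-close to those of the rhombus $\{\ell=r\}$, and we orient $\gamma$ counterclockwise. Write $\gamma=\gamma_+\cup\gamma_-$, where $\ell_\pm(X_\pm)=r$ on $\gamma_\pm$.

\subsection{Characteristic Triangles}
Let $K$ be a constant, fixed in the proof of Lemma \ref{lem:wall}.

\begin{definition}
Let $\Sigma_1,\Sigma_2\subset\C$ be $C^1$ graphs over the real axis, with slopes at most $K\eps$ in absolute value. Let $(u_0,v_0)\in\Sigma_1\times\Sigma_2$ have nonnegative time. The set
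\[
T=\{(u,v)\in\Sigma_1\times\Sigma_2:\ \Re u\le\Re u_0,\ \Re v\le\Re v_0,\ \Re(u+v)\ge0\}
\]
is a \emph{triangle} with vertex $(u_0,v_0)$. Its \emph{sides} are $T_+=T\cap\{u=u_0\}$ and $T_-=T\cap\{v=v_0\}$, and its \emph{base} lies at time zero. We let $\U_r=\U_r(t)$ be the union of all triangles contained in $B_r\cap\{n(t)<r\}$, together with its image under $\xi\mapsto-\xi$.
\end{definition}

Every point of a triangle is the vertex of a subtriangle. To \emph{move} a triangle means to translate its two graphs and its vertex, keeping the base at time zero.

\begin{lemma}\label{lem:monotone}
At any point of $B_r$ with $\Re\xi\ge0$ and $n_\nu(t)\ge1$, we have
\begin{equation}\label{eq:monotone}
\operatorname{dist}(y,\pi\Z)\le C\sqrt\eps,\quad \Re\xi>3a,\quad |\nabla n_\nu(t)|\le \frac C{\sqrt\eps},\quad \partial_{\Re\xi}\,n_\nu(t)\ge c>0 .
\end{equation}
The last bound also holds for the time derivative along a triangle, with $y_1$ fixed.

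The set $\U_r$ is open, contains $B_r\cap\{\Re\xi=0\}$, and is stable under moving $\Re\xi$ toward zero. It contains the $c\delta\sqrt\eps$-neighborhood of $\U_{r-\delta}$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:S}. It implies the third bound, and also $A(y)=1+o(1)$. By the choice of $\sigma$,
\[
f:=\Re(\nu\cosh k\xi)\ge1+\frac1{2\kappa}.
\]
This gives the second bound. As a function of the time $\tau$, $f$ satisfies $f''=k^2f$ and $f(0)\le1$. Therefore
\[
f'(\tau)=k\,\frac{f(\tau)\cosh k\tau-f(0)}{\sinh k\tau}\ge k(f(\tau)-1),
\]
which gives the fourth bound. Along a triangle with $y_1$ fixed, $\dot\xi=1+O(\eps)$ and $\dot y=O(\eps)$. This changes the time derivative only by $O(\sqrt\eps)$.

The statements about $\U_r$ follow by moving triangles. The fourth bound allows motion backward in time, and the third allows motion by $c\delta\sqrt\eps$ in any direction. By the second, small triangles impose no restriction near time zero.
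\end{proof}

The next lemma is the reason that no part of the complex domain will be lost.

\begin{lemma}\label{lem:wall}
We have $P(E_r)\subset\U_r$. If $\xi\in E_r\cap\Xi$, then $P(\xi)$ is the vertex of a triangle in $\U_r$ whose side $T_\pm$ contains the segment $\eta\in\eta_\pm(\xi)+[-a,a]$.
\end{lemma}

\begin{proof}
For $0\le\Re\xi\le\frac\pi2+2a$, take horizontal graphs. By the first two bounds in \eqref{eq:monotone}, $n(t)<1$ on the resulting triangle.

Let $\xi\in E_r\cap\Xi$. Since $|\Im h|+|\Im\eta_\pm|\le C\eps$, there is a triangle $T\subset B_r$ with the required sides, provided $K$ is large. This fixes $K$. Suppose that $\max_Tn_\nu(t)\ge1$. By Lemma \ref{lem:monotone}, the maximum is attained on one of the two segments. On that segment $n_\nu(t)$ is concave, since $S''<0$, and has a critical point at $\eta_\pm$. So the maximum is at most $\ell_\pm(X_\pm(\xi))<r$.
\end{proof}

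We also need to divide by $t$ without losing a power of $\eps$.

\begin{lemma}\label{lem:divide}
Let $\phi$ be holomorphic on $\U_r$, with $\phi(P(\xi))=0$ for $\Re\xi=0$. If $t$ is holomorphic on $\U_r$, then so is $\phi/t$, and $|\phi/t|\le C\sup_{\U_r}(|\phi|+|\nabla\phi|)$.
\end{lemma}

\begin{proof}
Up to symmetry, $|t|\ge c$ unless $|y_1-\pi/2|\le1$. Let $T$ be a triangle with vertex in this range, and suppose that $\max_Tn(t)\ge1$. We estimate how this maximum changes when $T$ moves.

By Lemma \ref{lem:monotone}, each maximizing point is interior to a side and has $y=l\pi+\tilde y$, with $l\in\Z$ and $\tilde y=O(\sqrt\eps)$. Let $n_\nu(t)$ realize the maximum there, and put $\tilde\nu=(-1)^l\nu=1\pm i\kappa$. Then
\[
\partial_{y_1}n_\nu(t)=-\frac{\kappa\lambda_0}\eps\Re(\tilde\nu\tilde y)+O(1),\qquad
\partial_{y_2}n_\nu(t)=\frac{\kappa\lambda_0}\eps\Im(\tilde\nu\tilde y)+O(1).
\]
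The derivative along the side vanishes, so the first expression is $O(1)$. Moreover,
\[
\Im(\tilde\nu\tilde y)=(1+\kappa^2)y_2\pm\kappa\Re(\tilde\nu\tilde y),
\]
and $y_2$ varies by $O(\eps)$ on $T$. Now move the vertex $(\xi,y)$ with velocity $(\dot\xi,\dot y)$, where $\dot\xi\le0$ is real. The upper derivative of $\max_Tn(t)$ is at most
\begin{equation}\label{eq:rate}
-c|\dot\xi|+C|\dot y|+\kappa\lambda_0(1+\kappa^2)\,y_2\dot y_2/\eps .
\end{equation}

First move the vertex backward in time along the graph $P$. Then $y_2$ and $\dot y/\dot\xi$ are $O(\eps)$, so \eqref{eq:rate} is negative. Thus every point of the graph in $\U_r$ is joined to time zero within the graph and within $\U_r$. By analytic continuation, $\phi$ vanishes at all these points. So $\phi/t$ is holomorphic.

Next let $p=(\xi,y)$ be the vertex of a triangle in $\U_r$, and put $\rho=|y-h(\xi)|\le C|t(p)|$. For $0\le s\le1$, keep $\Im\xi$ fixed and set
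\[
\Re\xi(s)=\max(\Re\xi-C_1\rho s,0),\qquad y(s)=(1-s)y+s\,h(\xi(1)).
\]
Then $|\dot y|\le2\rho$ and $y_2\dot y_2\le C\eps\rho$. For a large constant $C_1\ge2$, \eqref{eq:rate} is nonpositive until the vertex reaches time zero. Until then the triangle also stays in $B_r$: the $y_1$-interval of its base shrinks, and its $y_2$-coordinates move linearly to values of size $O(\eps)$. Points of $B_r$ at time zero are in $\U_r$. So we have a path of length at most $C\rho$ in $\U_r$ from $p$ to a zero of $\phi$. The bound follows.
\end{proof}

\section{The Linearized Problem}\label{sec:linear}

In (C), let $M_o=M\cap\{y\notin(-\frac12,\pi+\frac12)\}$. In (T), let $M_o=\emptyset$. Thus $M\subset M_o\cup B_3$. Write $\|f\|_o=\sup_{M_o}(|f|+|\nabla f|+|\Delta f|)$, with $\Delta f$ understood in the weak sense.

\begin{definition}
A pair $(t,Q)$ is \emph{admissible at level $r$} if the following hold.
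\begin{itemize}
\item $t$ is defined on $M\cup B_r$, is as in \eqref{eq:close}, and is holomorphic on $\U_r(t)$.
\item $t|_M$ is real and $C^1$, $t=t_0$ on $\partial M$, and $\|t-t_0\|_o\le\eps^{7/4}$.
\item $Q$ is holomorphic on $D_r$ and real on the real axis. Moreover, $|Q'-Q_0'|\le\eps^{1/4}$ on $D_r$, and $Q-Q_0=O(s^4)$ at $0$.
\end{itemize}
\end{definition}

For such a pair, $Q'(s)/s$ is holomorphic. By the maximum principle,
\[
V:=\frac{Q'(t)}{2t}=V_*(y)+O(\eps^{1/4})\quad\text{on }M\cup\U_r .
\]
The derivative of $\mathcal E$ in the direction $(\tau,q)$ is $(\Delta-V)(2t\tau)-q(t)$.

\begin{proposition}\label{prop:linear}
Let $(t,Q)$ be admissible at some level greater than $r$. Let $g$ be real on $M$, holomorphic on $\U_r$, and bounded by $1$ on both sets. Then there are a function $\phi$, of class $C^1$ on $M$ and holomorphic on $\U_r$, and a holomorphic function $q=O(s^4)$ on $D_r$, both real at real points, such that
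\[
(\Delta-V)\phi=g+q(t),\qquad \phi=0\ \text{ on }\partial M\text{ and on }M\cap\{t=0\}.
\]
Moreover, $\|\phi\|_o\le C$, and for $0<\delta\le r-3$,
\[
|\phi|+|\nabla\phi|\le \frac C\delta\ \text{ on }\U_{r-\delta},\qquad |q|\le\frac C{\delta\sqrt\eps}\ \text{ on }D_{r-\delta}.
\]
The constant is independent of the pair and of its level.
\end{proposition}

The proof occupies this section. Write $E=E_r$. By Lemma \ref{lem:wall} at the higher level, $h$ is holomorphic near $\bar E$, and $\eta_\pm,X_\pm,\lambda_\pm$ are holomorphic near $\bar E\cap\Xi$. This is the only use of the higher level. Put
\[
d(s)=\min(1,r-n(s)),\qquad w=\eps(\eps+\sin^2y_1)^{-3/2}.
\]
Note that $w\le\eps^{-1/2}$, and that $\int w\,dy_1\le C$ over intervals of bounded length.

\subsection{Analytic Continuation}

\begin{lemma}\label{lem:continue}
Let $f$ be holomorphic on $\U_r$, with $|f|\le1+w\,d(t)^{-3/4}$. Let $\|\phi\|_{C^1(M)}\le1$ and $(\Delta-V)\phi=f$ on $M\cap B_r$. Then $\phi$ extends holomorphically to $\U_r$, and $|\phi|\le C$. Moreover, $|\nabla\phi|\le C$ at time zero, and $|\nabla\phi|\le C\delta^{-3/4}$ on $\U_{r-\delta}$. If $|f|\le1$, then $|\nabla\phi|\le C$ on all of $\U_r$.
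\end{lemma}

\begin{proof}
On a triangle, parametrized by $(\Re u,\Re v)$, the equation $-4\phi_{uv}=V\phi+f$ is a wave equation in two real variables. Picard iteration in d'Alembert's formula solves it uniquely from Cauchy data on the base. It also gives
\begin{equation}\label{eq:wave}
\sup_T|\phi|\le C\sup_{\rm base}(|\phi|+|\nabla\phi|)+C\iint_T|f| .
\end{equation}
The derivatives $\phi_u$ and $\phi_v$ at the vertex are found by integrating $\phi_{uv}$ along the sides.

Suppose first that $\phi$ is already holomorphic near $B_r\cap\{\Re\xi=0\}$. Given a triangle $T\subset\U_r$, let $T_s\subset\U_r$ be obtained by moving it backward in time by $s$. Let $p_s$ be its vertex. For small $z\in\C^2$, solve the Cauchy problem on the rigid translate $T_s+z$, with the data of $\phi$ on its base. The value at $p_s+z$ is holomorphic in $z$. The germs obtained for nearby $s$ agree by uniqueness. Indeed, two of these translates with the same vertex differ by a thin strip on which $\phi$ is already a solution. Thus $\phi$ continues along the segment traced by $p_s$. The open set $\U_r$ is a union of such parallel segments and their mirror images, so we obtain a single holomorphic function. It solves the equation, and hence satisfies \eqref{eq:wave} on every triangle in $\U_r$.

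To get from $M$ to $B_r\cap\{\Re\xi=0\}$, apply the same argument in the planes where $x$ is real and $y_1$ is fixed. There $\Delta=\partial_x^2-\partial_{y_2}^2$, and $\phi$ is analytic at $y_2=0$ by elliptic regularity. The characteristic triangles in these planes have height $O(\sqrt\eps)$, and $|f|\le2\eps^{-1/2}$ on them. So $\phi$ and $\nabla\phi$ are bounded at time zero.

Finally, where $d(t)<1$, Lemma \ref{lem:monotone} shows that $d(t)$ decreases in time at rate at least $c$ along any triangle. Integrating first in time and then in $y_1$ gives $\iint_T|f|\le C$. The gradient bounds follow by integration along the sides.
\end{proof}

\subsection{Variations of the Vorticity Function}
Let $\mathcal H$ be the space of bounded odd holomorphic functions on $E$. Its elements have nontangential boundary values, for which Cauchy's theorem holds. Besides the supremum norm, we use
\[
\|j\|_*=\sup_E\ \operatorname{dist}(\xi,\partial E)^{1/4}|j(\xi)| .
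\]
By Montel's theorem, the unit ball of $\mathcal H$ is compact in this norm.

Let $\mathcal N$ be the kernel of $\Delta-V_*$ on $M$, with our symmetries and with Dirichlet conditions in (C). It has finite dimension. Let $\Pi$ be the $L^2$ projection onto it. By separation of variables, the elements of $\mathcal N$ are holomorphic on $B_4$. Our unknown is
\[
z=(j,\mu,\varpi)\in\mathcal X:=\mathcal H\times\C^2\times\mathcal N .
\]
Put $\|z\|=\|j\|_\infty+|\mu|+|\varpi|$ and $\|z\|_*=\|j\|_*+|\mu|+|\varpi|$.

Using principal branches, define
\[
\K_\pm(Z,s)=\pm\sqrt{\frac{\lambda_0}8}\ \frac{\eps\,s^4}{(1\pm\eps Z\mp s)^{3/2}},\qquad
b_\pm=(1\mp h')(1\pm\eps X_\pm)^4\sqrt{\frac{\lambda_0}{\lambda_\pm}} .
\]
By \eqref{eq:X}, $b_\pm=1+O(\eps^{1/8})$ in $C^1$. Set
\begin{equation}\label{eq:q}
q_z(s)=\sum_\pm\left(\mu_\pm\K_\pm(i,s)+\frac1{2\pi i}\int_{\gamma_\pm}\K_\pm(X_\pm(\zeta),s)\,\frac{j(\zeta)}{b_\pm(\zeta)}\,X_\pm'(\zeta)\,d\zeta\right).
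\end{equation}

\begin{lemma}\label{lem:q}
The function $q_z$ is holomorphic on $D_r$, is $O(s^4)$ at $0$, and satisfies
\[
|q_z(s)|\le C\|z\|_*\,d(s)^{-3/4}\,\eps\,(\eps+|1-s^2|)^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $s\in D_r$, $d=d(s)$ and $W=1\pm\eps Z\mp s$. For one of $\nu=1+i\kappa$ and $\nu=1-i\kappa$,
\[
\Re(\nu W)\ge\frac\eps\kappa\big(\ell_\pm(Z)-n(s)\big).
\]
So if $\ell_\pm(Z)\ge r$, then $W$ is at distance at least $c\eps d$ from $(-\infty,0]$. This proves holomorphy. Since $\ell_\pm(i)\ge6$, it also bounds the terms with $\mu_\pm$.

If $|1\mp s|$ exceeds a large multiple of $\eps$, then $|W|\ge c|1\mp s|$. In that case, move $\gamma_\pm$ a small fixed distance into $E$, and join it to its endpoints by nontangential segments. The integral of $|j|$ over the new contour is at most $C\|j\|_*$, which suffices.

Otherwise, move $\gamma_\pm$ in the same way by a distance $cd$. Let $\zeta_s$ minimize $|W|$ on $\gamma_\pm$. Since $X_\pm$ is bi-Lipschitz, $|W|\ge c\eps(d+|\zeta-\zeta_s|)$ on the new contour. The integral of $|j||W|^{-3/2}$ is then at most
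\[
C\|j\|_*\,\eps^{-3/2}\Big(d^{-1/4}\int_0^\infty(d+\rho)^{-3/2}d\rho+d^{-3/2}\int_0^{d}\rho^{-1/4}d\rho\Big)\le C\|j\|_*\,\eps^{-3/2}d^{-3/4}.\qedhere
\]
\end{proof}

Since $\eps+|1-t^2|\ge c(\eps+\sin^2y_1)$, we obtain $|q_z(t)|\le C\|z\|_*\,w\,d(t)^{-3/4}$. On $M$ we have $n(t)<1$ and $|\partial_xt|\le C\eps$. Cauchy's estimate therefore gives
\begin{equation}\label{eq:qreal}
|q_z(t)|+|\partial_x(q_z(t))|\le C\|z\|_*\,w\quad\text{on }M.
\end{equation}

The operator $\Delta-V_*+\Pi$ is invertible. By a Neumann series, $\mathcal G=(\Delta-V+\Pi)^{-1}$ is uniformly bounded from $L^\infty(M)$ to $C^1(M)$. It is also uniformly bounded from $L^1_yH^1_x$ to $W^{1,\infty}(M)$. Indeed, the Green function $G_l$ of $\partial_y^2-1-l^2k^2$ on $Y$ satisfies $(1+|l|)|G_l|+|\partial_yG_l|\le C$. This gives the bound for $(\Delta-1)^{-1}$, and the resolvent identity transfers it to $\mathcal G$. By \eqref{eq:qreal},
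\[
\phi_z:=\mathcal G(q_z(t)+\varpi)\quad\text{satisfies}\quad\|\phi_z\|_{C^1(M)}\le C\|z\|_* .
\]
We have $(\Delta-V)\phi_z=q_z(t)+\varpi-\Pi\phi_z$. So Lemma \ref{lem:continue} applies to $\phi_z$, with all bounds multiplied by $C\|z\|_*$.

\subsection{The Trace on the Wall}
For $\phi$ holomorphic on $\U_r$, put
\[
\mathcal D\phi(\xi)=-2\frac{d}{d\xi}\phi(P(\xi)).
\]
By Lemma \ref{lem:wall}, this is an odd holomorphic function on $E$.

\begin{lemma}\label{lem:trace}
We have $\|\mathcal D\phi_z-j\|_\infty\le C\eps^{1/8}\|j\|_\infty+C\|z\|_*$.
\end{lemma}

\begin{proof}
By oddness and the maximum principle, it suffices to consider $\xi\in E$ with $\Re\xi\ge\frac\pi2+3a$. Take the triangle from Lemma \ref{lem:wall}. We have $\mathcal D\phi=-2(1-h')\phi_u-2(1+h')\phi_v$. Integrating the equation along the sides, and using Lemma \ref{lem:continue}, we get
\begin{equation}\label{eq:sides}
\mathcal D\phi_z(\xi)=\sum_\pm(1\mp h'(\xi))\int_{T_\pm}q_z(t)\,d\eta+O(\|z\|_*).
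\end{equation}
The terms of $q_z$ with $\mu_\pm$ contribute $O(|\mu|)$.

Let $\zeta\in\gamma_\pm$ and $Z=X_\pm(\zeta)$. On $T_+\cup T_-$, the kernel $\K_\pm(Z,t)$ is $O(\eps)$ except on the segment $\eta=\eta_\pm+\rho$, $|\rho|\le a$, of $T_\pm$. On that segment,
\[
1\pm\eps Z\mp t=W+\Theta(\rho),\qquad W=\pm\eps(Z-X_\pm(\xi)),\qquad \Theta(\rho)=\tfrac12\lambda_\pm\rho^2+O(|\rho|^3).
\]
Since $\ell_\pm(Z)=r>\ell_\pm(X_\pm(\xi))$, we have $|\arg W|\le\frac\pi2+\arctan\kappa<\pi$. Since $S''<0$ on $[-a,a]$, we have $|\Theta|\ge c\rho^2$ and $\arg\Theta=o(1)$. Hence
\[
|W+\Theta|\ge c(|W|+\rho^2),
\]
and the same holds with $\Theta$ replaced by any point between $\Theta$ and $\frac12\lambda_\pm\rho^2$.

Replace $\Theta$ by $\frac12\lambda_\pm\rho^2$, replace $t^4$ by its value at $\rho=0$, and extend the integral to $\R$. The total error is $O(\eps|W|^{-1/2})$. The identity
\begin{equation}\label{eq:abel}
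\int_\R\big(W+\tfrac12\lambda\rho^2\big)^{-3/2}d\rho=\sqrt{\frac8\lambda}\ \frac1W
\end{equation}
then yields
\[
(1\mp h'(\xi))\int_{T_\pm}\K_\pm(Z,t)\,d\eta=\frac{b_\pm(\xi)}{X_\pm(\zeta)-X_\pm(\xi)}+O\big(\sqrt\eps\,|\zeta-\xi|^{-1/2}\big).
\]
Here distances are measured on the cylinder. By \eqref{eq:X} and Taylor's formula at $\zeta$,
\[
\frac{b_\pm(\xi)}{b_\pm(\zeta)}\,\frac{X_\pm'(\zeta)}{X_\pm(\zeta)-X_\pm(\xi)}=\frac{X_0'(\zeta)}{X_0(\zeta)-X_0(\xi)}+O\big(\eps^{1/8}|\zeta-\xi|^{-3/4}\big).
\]
Both singular factors in the errors have bounded integrals over $\gamma$. So \eqref{eq:q} and \eqref{eq:sides} give
\[
\mathcal D\phi_z(\xi)=\frac1{2\pi i}\int_\gamma\frac{j(\zeta)X_0'(\zeta)}{X_0(\zeta)-X_0(\xi)}\,d\zeta+O\big(\eps^{1/8}\|j\|_\infty+\|z\|_*\big).
\]
The two rows have supplied the two halves of a closed contour. By Cauchy's formula, the first term equals $j(\xi)$ plus the corresponding integral over $\{\Re\zeta=\frac\pi2+2a\}$. That integral is $O(\|j\|_*)$.
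\end{proof}

\subsection{The Proof of Proposition \ref{prop:linear}}
Define $\mathcal T:\mathcal X\to\mathcal X$ by
\[
\mathcal R\phi=\Big(\mathcal D\phi,\ \Big(\phi(P(0)),\int_M\phi\,e_1\Big),\ \Pi\phi\Big),\qquad \mathcal Tz=\mathcal R\phi_z-(0,0,\varpi).
\]

\begin{lemma}\label{lem:invert}
For small $\eps$, the operator $\mathcal T$ is invertible and $\|\mathcal T^{-1}\|\le C$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:trace} gives $\|\mathcal Tz-z\|\le\frac12\|z\|+C\|z\|_*$. So the operators $\mathcal T_s=I+s(\mathcal T-I)$, $0\le s\le1$, satisfy
\begin{equation}\label{eq:fredholm}
\|z\|\le2\|\mathcal T_sz\|+C\|z\|_* .
\end{equation}
The unit ball is compact in the weaker norm, so these operators are semi-Fredholm. By continuity of the index, $\mathcal T$ has index zero. It remains to prove that $\|z\|\le C\|\mathcal Tz\|$.

Suppose not. Then there is a sequence of data with $\eps\to0$, $\|z\|=1$ and $\|\mathcal Tz\|\to0$. Along a subsequence, $r$, $\mu$ and $\varpi$ converge, $j$ converges locally uniformly, and $\phi_z$ converges uniformly on $M$. Denote the limits by $r,\mu,\varpi,j,\phi$. By \eqref{eq:fredholm}, $(j,\mu,\varpi)\ne0$.

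Rescale $y$ by $\sqrt\eps$ near $0$ and near $\pi$, and use \eqref{eq:abel}. This shows that on $M$,
\[
\K_+(Z,t)\rightharpoonup\frac{\delta_0(y)}{Z-\cos kx},\qquad \K_-(Z,t)\rightharpoonup\frac{\delta_\pi(y)}{Z-\cos kx},
\]
uniformly for bounded $Z$ with $\ell_+(Z)\ge2$, respectively $\ell_-(Z)\ge2$. The functions $j$ are uniformly bounded, so we can pass to the limit in \eqref{eq:q} after moving $\gamma_\pm$ slightly inward. We obtain
\begin{equation}\label{eq:limit}
(\Delta-V_*)\phi=J_+\delta_0+J_-\delta_\pi,\qquad
J_\pm=\frac{\mu_\pm}{i-\cos kx}+\frac1{2\pi i}\int_{\gamma_\pm}\frac{j\,dX_0}{X_0-\cos kx}.
\end{equation}
Also, $\phi=0$ on $\{y=\pi/2\}$ and on $\partial M$, $\int_M\phi\,e_1=0$, and $\varpi=\Pi\phi$.

\emph{Step 1: $J_++J_-=0$.} The function $\phi(x,y)+\phi(x,\pi-y)$ has zero Cauchy data on $y=\pi/2$. So it vanishes for $0\le y\le\pi$. In (T), it vanishes everywhere by evenness. In (C), it has zero Dirichlet data on the two remaining strips. It vanishes there too, because the first eigenvalue of $-\partial_y^2+V_*$ on $(-1,0)\subsetneq(-\pi/2,0)$ is positive. Its source $(J_++J_-)(\delta_0+\delta_\pi)$ is therefore zero.

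\emph{Step 2: $j=0$ and $\mu=0$.} For $X=\frac12(\omega+\omega^{-1})$ with $|\omega|>1$,
\[
\frac{dX}{X-\cos kx}=\Big(1+2\sum_{l\ge1}\omega^{-l}\cos lkx\Big)\frac{d\omega}\omega .
\]
In particular, no cosine coefficient of $(i-\cos kx)^{-1}$ vanishes. Move $\gamma$ to the line $\Re\zeta=\frac\pi2+2a$, and write $j=\sum_{l\ge1}j_l\sinh lk\zeta$ there. Then
\[
0=J_++J_-=\frac{\mu_++\mu_-}{i-\cos kx}+\sum_{l\ge1}j_l\exp(lk\pi/2)\cos lkx .
\]
Taking the mean gives $\mu_++\mu_-=0$, and then $j=0$. Testing \eqref{eq:limit} against $e_1$ gives $\int(J_+-J_-)\cos kx\,dx=0$. So $\mu_+=\mu_-=0$.

\emph{Step 3: $\phi=0$.} Now $\phi\in\mathcal N$, and $\phi$ vanishes at $y=-\alpha$ and $y=\pi/2$. Its $l$th cosine coefficient is zero or is a Dirichlet eigenfunction on $(-\alpha,\pi/2)$ with eigenvalue $-l^2k^2$. For $l\ge2$ it vanishes, since $-k^2$ is the lowest eigenvalue. For $l=1$ it is a multiple of $e$, and vanishes because $\int_M\phi\,e_1=0$. For $l=0$ it is a multiple of $U$. It vanishes in (T) because $U$ is odd, and in (C) because $U(-1)\ne0$.

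Thus $\varpi=\Pi\phi=0$ as well, a contradiction.
\end{proof}

Now let $g$ be as in Proposition \ref{prop:linear}. By Lemma \ref{lem:continue}, $\mathcal Gg$ and its gradient are bounded on $\U_r$. So $\|\mathcal R\mathcal Gg\|\le C$. Take
\[
z=-\mathcal T^{-1}\mathcal R\mathcal Gg,\qquad \phi=\mathcal Gg+\phi_z,\qquad q=q_z .
\]
Then $\Pi\phi=\varpi$, which gives the equation. Also $\mathcal D\phi=0$ and $\phi(P(0))=0$, so $\phi$ vanishes on $M\cap\{t=0\}$. The bounds follow from Lemmas \ref{lem:continue} and \ref{lem:q}, and on $M_o$ from the equation and \eqref{eq:qreal}. Finally, average $(\phi,q)$ with the solution $\big(\overline{\phi(\bar\xi,\bar y)},\overline{q(\bar s)}\big)$ to make it real. \qed

\section{The Iteration and the Proof of the Existence Theorems}\label{sec:newton}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
We first describe one step. Let $(t,Q)$ be admissible at level $r$, with $|\mathcal E(t,Q)|\le\mathfrak e$ on $M\cup\U_r(t)$. Let $\delta>0$ satisfy $r-5\delta\ge3$. Apply Proposition \ref{prop:linear} at level $r-\delta$ to $g=-\mathcal E(t,Q)$, and put $\tau=\phi/(2t)$.

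Lemma \ref{lem:divide} gives $|\tau|\le C\mathfrak e/\delta$ on $\U_{r-2\delta}$. Also $\|\tau\|_o\le C\mathfrak e$, since $|t|\ge c$ on $M_o$. By Lemma \ref{lem:monotone} and Cauchy's estimates,
\begin{equation}\label{eq:step}
\begin{gathered}
|\nabla^l\tau|\le C\mathfrak e\,\delta^{-1-l}\eps^{-l/2}\quad\text{on }\U_{r-3\delta},\qquad 0\le l\le3,\\
|q'|\le C\mathfrak e\,\delta^{-2}\eps^{-3/2},\qquad |Q''|\le C\delta^{-1}\eps^{-3/4}\quad\text{on }D_{r-3\delta}.
\end{gathered}
\end{equation}
Lemma \ref{lem:monotone} also provides a cutoff $\chi$ that respects the symmetries, equals $1$ on $\U_{r-4\delta}$, is supported in $\U_{r-3\delta}$, and satisfies $|\nabla^l\chi|\le C(\delta\sqrt\eps)^{-l}$. Define
\[
\tilde t=t+\chi\tau\ \text{ on }B_{r-5\delta},\qquad \tilde t=t+\tau\ \text{ on }M,\qquad \tilde Q=Q+q .
\]
The two definitions of $\tilde t$ agree on the overlap, and $\chi\tau$ obeys the first line of \eqref{eq:step}.

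If $\mathfrak e\le c\delta^2\eps$, then $|n(\tilde t)-n(t)|\le\delta$. Hence $\U_{r-5\delta}(\tilde t)\subset\U_{r-4\delta}(t)$, and $\tilde t=t+\tau$ is holomorphic on the smaller set. On that set and on $M$,
\[
\mathcal E(\tilde t,\tilde Q)=\Delta(\tau^2)-\big[Q(t+\tau)-Q(t)-Q'(t)\tau\big]-\big[q(t+\tau)-q(t)\big].
\]
Since $D_{r-3\delta}$ is convex, the bounds above give
\begin{equation}\label{eq:quadratic}
|\mathcal E(\tilde t,\tilde Q)|\le C\delta^{-4}\eps^{-3/2}\mathfrak e^2 .
\end{equation}

Now start from $(t_0,Q_0)$, which is admissible at level $4$. Use the levels $r_m=3+2^{-m}$, with $\delta_m=2^{-m}/10$. Put $\mathfrak e_m=C_2\eps^22^{-10m}$, where $C_2$ is the constant in \eqref{eq:initial}. We claim that, for small $\eps$, the $m$th pair is admissible at level $r_m$ and has error at most $\mathfrak e_m$.

Indeed, $\mathfrak e_m\le c\delta_m^2\eps$, and the right side of \eqref{eq:quadratic} is at most $C\sqrt\eps\,\mathfrak e_m\le\mathfrak e_{m+1}$. By \eqref{eq:step}, the increments of $\nabla^lt$ sum to $O(\eps^{2-l/2})$, and those of $Q'$ sum to $O(\eps^{1/2})$. The increments of $t$ in the norm $\|\cdot\|_o$ sum to $O(\eps^2)$. Each sum is at most $C\eps^{1/4}$ times the bound required for admissibility. This proves the claim by induction.

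The pairs therefore converge uniformly to a pair $(t,Q)$ with $\Delta(t^2)=Q(t)$ on $M$. Moreover, $t=t_0+O(\eps^2)$, $Q$ is holomorphic on $D_3\supset t(M)$, and $Q-Q_0=O(s^4)$. By the second bound in \eqref{eq:monotone}, each point of $M\cap B_3$ has a complex neighborhood contained in every $\U_{r_m}(t_m)$. So $t$ is analytic on $M\cap B_3$, which finishes case (T).

In (C), the function $\psi=t^2$ is positive and $C^1$ near $M_o$. There it solves the analytic equation $\Delta\psi=Q(\pm\sqrt\psi)$, with constant values on the flat boundary. It is smooth by Schauder theory. By Morrey's theorem \cite{Mor}, smooth solutions of analytic elliptic equations with analytic Dirichlet data on an analytic boundary are analytic up to that boundary. Hence $t$ is analytic on all of $M$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:torus}(b) and \ref{thm:channel}]
Let $\psi=t^2$, with $t$ from Theorem \ref{thm:construction}. Both $\psi$ and $\Delta\psi$ are functions of $t$, so \eqref{SE} holds. The function $t$ takes all values near $0$, and
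\[
Q(s)-Q(-s)=2\eps^2s^3+O(s^5).
\]
So $\Delta\psi$ takes two different values on $\{\psi=s^2\}$ for small $s\ne0$. No function $F$ can satisfy \eqref{SL}.

Since $t=t_0+O(\eps^2)$, the function $\psi$ is constant in neither coordinate direction. It is even in $x$, so constancy in an oblique direction would make it constant. Thus it is not a shear flow.

Suppose that $\Lambda$ contains two orthogonal nonzero vectors. They generate a sublattice of finite index, so $\Lambda$ is contained in a rectangular lattice. After a rotation and a dilation, $\Lambda\subset L_1\Z\times2\pi\Z$ for some $L_1>0$. By Lemma \ref{lem:k}, we can choose $\beta$ in case (T) so that $kL_1\in2\pi\Z$. Then $\psi$ is $\Lambda$-periodic.

For the channel, dilate it to width $\pi+2$, and choose $\beta$ in case (C) so that $kL(\pi+2)\in2\pi\Z$. On both boundary lines $\psi=S(1)^2$, and we subtract this constant.
\end{proof}

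\section{Conclusion and Future Directions}

For a non-radial analytic flow, the only obstruction to \eqref{SL} is a wall. Walls cannot occur in bounded simply connected domains. On a torus they force a shear flow or a mirror symmetry, and the second case occurs whenever the lattice permits it.

Two questions are left open. The first is whether the bound $N$ in Theorem \ref{thm:plane}(a) is attained for every $N\ge3$. The second is whether a non-radial analytic flow in a circular annulus can have a wall. Our construction suggests looking for one between two concentric rows of eddies.

\end{document}
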